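\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RZ}{\mathbb R\mathcal Z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Facial submanifolds of small covers]
{A short proof of the $\pi_1$-injectivity criterion for facial submanifolds
of small covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \textit{Mathematics Subject Classification}. 57S12, 57S17, 57M10}

\begin{abstract}
Wu and Yu showed that the $\pi_1$-injectivity of a facial submanifold of a
small cover is decided by how the neighboring facets meet in pairs. We give a
short proof of their theorem, for every proper face of every simple polytope,
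which uses no group presentations and no Coxeter groups. After passing to the
real moment-angle manifold, one implication follows from a coordinate
projection and cellular approximation, and the other from the winding number
of the boundary of a square. The same argument gives a criterion for the
higher homotopy groups.
\end{abstract}

\maketitle

\section{Introduction}

Small covers go back to Davis and Januszkiewicz~\cite{DaJan91}, who studied
them as topological counterparts of real toric varieties. Let $P$ be a simple
convex $n$-polytope with facets $F_1,\ldots,F_m$. A \emph{small cover} over
$P$ is a closed $n$-manifold $M$ carrying a locally standard action of
$(\Z_2)^n$ with orbit map $\pi:M\to P$. Its \emph{characteristic function}
$\lambda$ assigns a vector of $(\Z_2)^n$ to each facet, in such a way that the
$n$ vectors at each vertex form a basis. By~\cite[\S1]{DaJan91} we may write
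\begin{equation}\label{Equ:Model}
  M=P\times(\Z_2)^n/\sim,
\end{equation}
where $(p,g)$ is identified with $(p,g')$ when $g-g'$ lies in the span of
$\{\lambda(F_i)\mid p\in F_i\}$. Two objects are attached to a proper face $f$
of $P$.
\begin{itemize}
\item The \emph{facial submanifold} $M_f=\pi^{-1}(f)$. It is connected, since
the copies of $f$ in~\eqref{Equ:Model} share their vertices.
\item The set $\mathcal F(f^\perp)$ of facets transverse to $f$, that is, the
facets which meet $f$ and do not contain it.
\end{itemize}
One calls $M_f$ \emph{$\pi_1$-injective} if $\pi_1(M_f)\to\pi_1(M)$ is
injective. Wu and Yu~\cite{WuYu} characterized this property, and used their
criterion to decide which $3$-dimensional small covers have metrics of
nonnegative scalar curvature. Our purpose is to give a simpler proof of the
criterion, which is~\cite[Theorem 3.3]{WuYu}.

\begin{thm}[Theorem~\ref{Thm:Main}]
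For a small cover $M$ over a simple polytope $P$ and a proper face $f$ of $P$,
the following are equivalent.
\begin{itemize}
\item[(i)] $M_f$ is $\pi_1$-injective in $M$.
\item[(ii)] If $F,F'\in\mathcal F(f^\perp)$ and $F\cap F'\neq\varnothing$,
then $f\cap F\cap F'\neq\varnothing$.
\end{itemize}
\end{thm}

The only earlier proof of the whole statement that we know is the original
one. It derives a presentation of $\pi_1(M)$ from a cell structure with one
vertex. It then embeds this presentation in a right-angled Coxeter group, by
means of Davis's construction of the universal cover and Poincar\'e's theorem
on fundamental polyhedra. Finally it compares the embeddings for $M$ and $M_f$
in a quotient of that group. When $P$ is flag, (i) also follows from
nonpositive curvature (see~\cite{DavJanScott98} and~\cite[Remark 3.7]{WuYu}).

The work closest to ours is that of Erokhovets~\cite{Ero22}. In dimension
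three he proves the $\pi_1$-injectivity of the surfaces given by belts and by
facets surrounded by belts. His method, which he credits to Panov, is to
retract a real moment-angle complex onto the part given by a full subcomplex
(see~\cite[Exercise 4.2.13]{BP15} and~\cite[Proposition 2.2]{PanVer16}).
Embeddings of faces are also compared with embeddings of full subcomplexes by
Buchstaber and Limonchenko~\cite{BuchLim18}.

\begin{rem}
Condition (ii) does not force the link dual to $f$ to be a full subcomplex
\cite[Remark 1.3]{WuYu}, and a retraction onto the lifted submanifold need not
exist. For a facet of the $3$-simplex, the $\pi_1$-injective inclusion
$\R P^2\subset\R P^3$ lifts to $S^2\subset S^3$.
\end{rem}

We use the coordinate projection of Panov and Erokhovets, but allow it to land
in a complex larger than the lifted submanifold. The point is that (ii) says
exactly that the additional cells have dimension at least three, so that a
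disk can be pushed off them. If (ii) fails, there is an additional square, and
its boundary violates (i). The projection and the square are the geometric
counterparts of the homomorphism $\zeta_f$ and the word
$(s_{f\cap F}s_{f\cap F'})^2$ in~\cite{WuYu}. In this form they can be used
without computing $\pi_1(M)$ or $\pi_1(M_f)$. The only topological tools we
need are lifting to a covering, cellular approximation and winding numbers.

The argument extends with little change to higher homotopy groups.

\begin{prop}[Proposition~\ref{Prop:Higher}]
The map $\pi_d(M_f)\to\pi_d(M)$ is injective for all $1\leq d\leq k$ if and
only if every family of at most $k+1$ facets in $\mathcal F(f^\perp)$ with a
common point has a common point in $f$.
\end{prop}

Section~\ref{Sec:Covering} recalls, with proofs, the standard cubical covering
of $M$ and the behavior of injectivity under coverings.
Section~\ref{Sec:Main} proves the theorem and describes the kernel when (ii)
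fails. Section~\ref{Sec:Higher} treats higher homotopy groups.

\section{Cubical coverings of small covers}\label{Sec:Covering}

\subsection{Real moment-angle complexes}
Let $K$ be a simplicial complex on a finite set $V$, with $\varnothing\in K$.
For $w\in[-1,1]^V$ put $s(w)=\{i\in V: |w_i|<1\}$. The \emph{real moment-angle
complex} of $K$ is
\[
  \RZ_K=\{w\in[-1,1]^V: s(w)\in K\}.
\]
It is a subcomplex of the cube, and the open cell containing $w$ has dimension
$|s(w)|$. The group $(\Z_2)^V$ acts on it by changing signs of coordinates.

From now on $V=[m]=\{1,\ldots,m\}$ and
\[
  K=\{\sigma\subset[m]: F_\sigma\neq\varnothing\},\qquad
  F_\sigma=\bigcap_{i\in\sigma}F_i,\qquad F_\varnothing=P.
\]
Since $P$ is simple, $\sigma\mapsto F_\sigma$ is an order-reversing
isomorphism from $K$ to the poset of nonempty faces of $P$. The next lemma is
well known (see~\cite{DaJan91,BP15} and~\cite[\S1]{Ero22}).

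\begin{lem}\label{Lem:Cover}
There is a covering $q:\RZ_K\to M$ such that $\pi(q(w))\in F_i$ if and only if
$w_i=0$.
\end{lem}

\begin{proof}
Let $v_\sigma\in\{0,1\}^m$ have its zeros exactly in the positions $\sigma$.
The simplices $[v_{\sigma_0},\ldots,v_{\sigma_r}]$ with
$\sigma_0\subsetneq\cdots\subsetneq\sigma_r\subset[m]$ form the standard
triangulation of $[0,1]^m$. An interior point $w$ of such a simplex has
$s(w)=\sigma_r$ and has its zeros exactly in the positions $\sigma_0$. So the
chains in $K$ triangulate $\RZ_K\cap[0,1]^m$. They also index the barycentric
subdivision of $P$. Sending the barycenter of $F_\sigma$ to $v_\sigma$ thus
gives a homeomorphism $b:P\to\RZ_K\cap[0,1]^m$, and $b(p)_i=0$ if and only if
$p\in F_i$.

Every point of $\RZ_K$ is $g\cdot b(p)$ for a unique $p\in P$ and some
$g\in(\Z_2)^m$, and its stabilizer is $S_p=\langle e_i\mid p\in F_i\rangle$.
Let $\Lambda:(\Z_2)^m\to(\Z_2)^n$ be the surjection that sends the basis
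vector $e_i$ to $\lambda(F_i)$. By~\eqref{Equ:Model}, the formula
\begin{equation}\label{Equ:q}
  q(g\cdot b(p))=[p,\Lambda(g)]
\end{equation}
induces a continuous bijection $\RZ_K/\ker\Lambda\to M$, which is a
homeomorphism by compactness. The vectors $\lambda(F_i)$ with $p\in F_i$ are
independent, so $S_p\cap\ker\Lambda=0$. Hence the finite group $\ker\Lambda$
acts freely, and $q$ is a covering.
\end{proof}

\subsection{Injectivity and coverings}
Let $d\geq1$; the main theorem needs only $d=1$. A map $S^d\to X$ \emph{bounds
in $X$} if it extends continuously to $D^{d+1}\to X$. A subspace $A\subset X$,
connected or not, is \emph{$\pi_d$-injective} if every map $S^d\to A$ that
bounds in $X$ also bounds in $A$. Equivalently, $\pi_d(A,a)\to\pi_d(X,a)$ is
injective for all $a\in A$. We use cellular approximation in the following
form \cite[Corollary 4.12]{Hatcher}: \emph{a subcomplex of a CW complex that
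contains the $(d+1)$-skeleton is $\pi_d$-injective.}

\begin{lem}\label{Lem:Lift}
Let $q:\widetilde X\to X$ be a surjective covering. Then $A\subset X$ is
$\pi_d$-injective if and only if $q^{-1}(A)\subset\widetilde X$ is
$\pi_d$-injective.
\end{lem}

\begin{proof}
Maps of disks lift, and a lift of a map on $S^d$ is determined by its value at
one point. So a map $c:S^d\to q^{-1}(A)$ bounds in $\widetilde X$ if and only
if $q\circ c$ bounds in $X$, and it bounds in $q^{-1}(A)$ if and only if
$q\circ c$ bounds in $A$. Moreover, a map $S^d\to A$ that bounds in $X$ has
the form $q\circ c$, as one sees by lifting its disk.
\end{proof}

\section{$\pi_1$-injectivity of facial submanifolds}\label{Sec:Main}

Given a proper face $f$, split $[m]=I\sqcup J\sqcup R$ according to whether
the facet contains $f$, belongs to $\mathcal F(f^\perp)$, or misses $f$. Write
the points of $[-1,1]^m$ accordingly as $(x,y,z)$, and write $\zero$ and
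$\one$ for constant vectors. Consider two complexes with vertex set $J$:
\[
  L=\{\tau\subset J: f\cap F_\tau\neq\varnothing\}
  \ \subset\
  K_J=\{\tau\subset J: F_\tau\neq\varnothing\}.
\]
Since $f=F_I$, a set $\tau\subset J\sqcup R$ satisfies $I\cup\tau\in K$ if and
only if $\tau\in L$. In other words, $L$ is the link of $I$ in $K$.
Lemma~\ref{Lem:Cover} therefore gives
\[
  Y:=q^{-1}(M_f)=\{(x,y,z)\in\RZ_K: x=\zero\}
   =\{\zero\}\times\RZ_L\times\{\pm1\}^R.
\]

\begin{thm}[Wu--Yu]\label{Thm:Main}
For a small cover $M$ over a simple polytope $P$ and a proper face $f$ of $P$,
the following are equivalent.
\begin{itemize}
\item[(i)] $M_f$ is $\pi_1$-injective in $M$.
\item[(ii)] If $F,F'\in\mathcal F(f^\perp)$ and $F\cap F'\neq\varnothing$,
then $f\cap F\cap F'\neq\varnothing$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{Lem:Lift}, (i) says that $Y$ is $\pi_1$-injective in $\RZ_K$.
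Condition (ii) says that every edge of $K_J$ lies in $L$.

\smallskip
(ii)$\Rightarrow$(i). A loop in $Y$ has the form $(\zero,c,\varepsilon)$,
where $c$ is a loop in $\RZ_L$ and $\varepsilon\in\{\pm1\}^R$ is constant.
Suppose that it bounds in $\RZ_K$. The projection $(x,y,z)\mapsto y$ maps
$\RZ_K$ into $\RZ_{K_J}$, so $c$ bounds in $\RZ_{K_J}$. By (ii), $\RZ_L$
contains the $2$-skeleton of $\RZ_{K_J}$. Hence $c$ bounds in $\RZ_L$, and
$(\zero,c,\varepsilon)$ bounds in $Y$.

\smallskip
(i)$\Rightarrow$(ii). Suppose that $\tau=\{j,j'\}$ lies in $K_J$ but not in
$L$. The square
\begin{equation}\label{Equ:Square}
  Q_\tau=[-1,1]^\tau\times\{1\}^{J\setminus\tau}
\end{equation}
has its boundary in $\RZ_L$, so
$\gamma_\tau=\{\zero\}\times\partial Q_\tau\times\{\one\}$ is a loop in $Y$.
Slide it through the loops
$\{t\one\}\times\partial Q_\tau\times\{\one\}$, $0\leq t\leq1$. They lie in
$\RZ_K$ because $I\cup\{j\}$ and $I\cup\{j'\}$ belong to $K$. The last of them
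bounds the square $\{\one\}\times Q_\tau\times\{\one\}$, which lies in $\RZ_K$
because $\tau\in K$. So $\gamma_\tau$ bounds in $\RZ_K$.

On the other hand, since $\tau\notin L$, the coordinates $(y_j,y_{j'})$ map
$Y$ into $\R^2\setminus\{0\}$. The image of $\gamma_\tau$ winds once around
the origin. So $\gamma_\tau$ does not bound in $Y$, and (i) fails.
\end{proof}

The loops found in this proof account for the whole kernel.

\begin{prop}\label{Prop:Kernel}
The kernel of $\pi_1(M_f)\to\pi_1(M)$ is generated by the conjugacy classes of
the loops $g\cdot q(\gamma_\tau)$, where $g\in(\Z_2)^n$ and $\tau$ runs over
the edges of $K_J$ not in $L$.
\end{prop}

\begin{proof}
These loops bound in $M$, since $\gamma_\tau$ bounds in $\RZ_K$. Conversely,
lift a loop in the kernel together with its disk. As above, the lifted loop is
$(\zero,c,\varepsilon)$ with $c$ bounding in $\RZ_{K_J}$. The complex $\RZ_L$
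contains the $1$-skeleton of $[-1,1]^J$, and the $2$-cells of $\RZ_{K_J}$
outside $\RZ_L$ are the images of the squares $Q_\tau$ under sign changes. By
van Kampen's theorem, $c$ lies in the normal subgroup of $\pi_1(\RZ_L)$
generated by their boundaries. By~\eqref{Equ:q}, the map
$y\mapsto q(\zero,y,\varepsilon)$ sends each such boundary to a loop
$g\cdot q(\gamma_\tau)$.
\end{proof}

\begin{rem}
Proposition~\ref{Prop:Kernel} corresponds to~\cite[Theorem 3.4]{WuYu}. In the
arXiv text, that theorem and the proof of (i)$\Rightarrow$(ii) consider only
pairs of facets that avoid a base vertex $v\in f$. The other pairs are needed
as well. If $f$ is an edge of a triangle, the only pair violating (ii) has a
member containing $v$, and $\pi_1(\R P^1)\to\pi_1(\R P^2)$ has kernel $2\Z$.
The proof above chooses no base vertex and treats all pairs alike.
\end{rem}

\section{Higher homotopy groups of facial submanifolds}\label{Sec:Higher}

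We keep the notation of Section~\ref{Sec:Main}. Replacing the square by a cube
shows what fullness of the link means for the pair $(M,M_f)$.

\begin{prop}\label{Prop:Higher}
Let $k\geq1$. The map $\pi_d(M_f)\to\pi_d(M)$ is injective for all
$1\leq d\leq k$ if and only if every family of at most $k+1$ facets in
$\mathcal F(f^\perp)$ with a common point has a common point in $f$. In
particular, it is injective for all $d\geq1$ if and only if $L$ is a full
subcomplex of $K$.
\end{prop}

\begin{proof}
By Lemma~\ref{Lem:Lift} we may consider $Y\subset\RZ_K$ instead. If the
condition on facets holds, then $\RZ_L$ contains the $(k+1)$-skeleton of
$\RZ_{K_J}$. Let $1\leq d\leq k$, and let $(\zero,c,\varepsilon):S^d\to Y$
bound in $\RZ_K$. Then $c$ bounds in $\RZ_{K_J}$ by projection, and hence in
$\RZ_L$ by cellular approximation. So $Y$ is $\pi_d$-injective.

If the condition fails, choose $\tau\in K_J\setminus L$ of least cardinality
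$d+1$. Then $1\leq d\leq k$, and every proper subset of $\tau$ lies in $L$.
Define the cube $Q_\tau$ by~\eqref{Equ:Square}, so that
$\partial Q_\tau\subset\RZ_L$. The $d$-spheres
$\{t\one\}\times\partial Q_\tau\times\{\one\}$, $0\leq t\leq 1$, lie in
$\RZ_K$. The first lies in $Y$, and the last bounds
$\{\one\}\times Q_\tau\times\{\one\}\subset\RZ_K$. But the first does not
bound in $Y$, because the coordinates indexed by $\tau$ map $Y$ into
$\R^{d+1}\setminus\{0\}$ and map this sphere homeomorphically onto
$\partial[-1,1]^{d+1}$. So $Y$ is not $\pi_d$-injective.
\end{proof}

\end{document}
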